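# A short proof of the multivariate Abel–Ruffini theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esterov and Gusev proved that a general system of $n$ equations with a common spanning support in $\mathbb Z^n$ is solvable by radicals exactly when the support has volume at most 4, and they listed these supports. We give short direct proofs of both statements. With one more dimension count, the same argument proves Esterov's extension to unequal supports.

## 1. Introduction

### Statements

A finite set $A\subset\mathbb Z^n$ is *spanning* if its differences generate $\mathbb Z^n$. Let $\operatorname{Vol}A$ be the volume of its convex hull, normalized so that $S_n=\{0,e_1,\dots,e_n\}$ has volume 1. We identify sets related by an affine lattice isomorphism. The *cone* over $B\subset\mathbb Z^m$ is $(B\times\{0\})\cup\{e_{m+1}\}$. Roots are taken in $T=(\mathbb C^*)^n$.

The main theorem of [EG] is the following.

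**Theorem 1.** *Let $A\subset\mathbb Z^n$ be spanning.*

**(a)** *If $\operatorname{Vol}A\le4$, the general system of $n$ equations supported at $A$ is solvable by radicals. If $\operatorname{Vol}A\ge5$, it is not solvable even by generalized quadratures, that is, by single-valued functions, roots and antiderivatives.*

**(b)** *If $\operatorname{Vol}A\le4$, then $A$ is contained in one of the sets listed in Section 4, or in an iterated cone over one of them.*

For (a) we allow unequal supports. Call finite sets $A_1,\dots,A_n\subset\mathbb Z^n$ *admissible* if each contains $0$, their union generates $\mathbb Z^n$, and

$$r_I:=\operatorname{rank}\bigcup_{i\in I}A_i>|I|\qquad\text{for }\ \emptyset\ne I\subsetneq\{1,\dots,n\}.$$

These are the "reduced" tuples of [EG]. If $A$ is spanning and translated to contain $0$, then $(A,\dots,A)$ is admissible.

**Theorem 2.** *For admissible supports, the monodromy group of the $d$ roots of the general system is the symmetric group $\operatorname{Sym}(d)$.*

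### Previous proofs

Esterov and Gusev prove (a) using local monodromy at toric infinity, Khovanskii's connectedness theorem, a Ritt-type decomposition and Jones's theorem on primitive groups. They prove (b) by projecting along a maximal circuit, leaving several enumerations to the reader. Hibi and Tsuchiya [HT] extend (b) to non-spanning polytopes, and quote the spanning case from [EG].

Theorem 2 is due to Esterov [E] and settles Conjecture 1 of [EG]. He shows that the group is doubly transitive and contains a transposition. The transposition is the hard part. It uses the theory of sparse discriminants, irreducibility of generic complete intersections, and a theorem excluding dual defectiveness.

For equal supports, Theorem 2 also follows from Bertini's irreducibility theorem and Harris's uniform position theorem [ACGH, Ch. III]. The proof of the latter has the same outline, and gets its transposition from the dual variety.

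### What is new

The results are known; the contribution is the proofs.

* **Monodromy.** We keep Harris's outline, but use one irreducible variety twice: the variety of systems with two marked roots. For equal supports it is just a vector bundle. It gives double transitivity, and it also gives the nonlinearity needed for a transposition. We use no Bertini or Khovanskii irreducibility theorem, no uniform position theorem, no discriminants or dual varieties, and no toric compactification.
* **Classification.** We sort sets by their number of independent affine relations, which is at most 3. A count of pairwise sums shows that a set with two relations is a union of two figures, each a parallelogram or a three-term progression. This makes the enumeration short enough to give in full.

Two ingredients are borrowed ideas, both proved below. The dimension count in Lemma 3 is standard; compare [E] and [Z]. The gradient identity in Lemma 4 is the classical Legendre transform computation behind projective biduality.

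Besides basic facts on complex varieties, we quote three general theorems.

* **Kouchnirenko [Ko].** The general system supported at $A$ has $\operatorname{Vol}A$ roots.
* **Topological Galois theory [Kh].** An algebraic function of one or several variables that is expressible by single-valued analytic functions, roots and antiderivatives has a solvable monodromy group.
* **Ehrhart–Stanley [S].** For an $n$-dimensional lattice polytope $P$ and integers $m\ge1$, we have $|mP\cap\mathbb Z^n|=\sum_{i\ge0}h_i^*\binom{n+m-i}{n}$. Here the $h_i^*$ are nonnegative integers, $h_0^*=1$, and $\sum h_i^*=\operatorname{Vol}P$.

As in [EG], the first two serve only to translate (a) into a statement about monodromy.

## 2. Proof of Theorem 2

Let $V$ be the vector space of systems $f=(f_1,\dots,f_n)$ with $f_i$ supported at $A_i$, and put $N=\dim V$. Over a nonempty Zariski open set $U\subset V$, the roots are simple and form a $d$-sheeted covering. Its monodromy group $G$ does not change when $U$ is shrunk. We may assume $d\ge2$.

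**Lemma 3.** *The variety*

$$Y=\{(x,y,f)\in T\times T\times V:\ x\ne y,\ f(x)=f(y)=0\}$$

*is irreducible of dimension $N$.*

*Proof.* For $x\ne y$, let $I(x,y)$ be the set of $i$ such that $x^a=y^a$ for all $a\in A_i$. It is a proper subset of $\{1,\dots,n\}$, because the supports generate $\mathbb Z^n$. Since $0\in A_i$, the equations $f(x)=f(y)=0$ impose exactly $2n-|I(x,y)|$ independent linear conditions on $f$.

Let $Y_I$ be the part of $Y$ where $I(x,y)=I$. Then $Y_\emptyset$ is a vector bundle of rank $N-2n$ over a nonempty open subset of $T\times T$. So it is irreducible of dimension $N$. For equal supports $Y=Y_\emptyset$, and we are done.

In general, if $I\neq\emptyset$, then on $Y_I$ the ratio $y/x$ lies in a subgroup of codimension $r_I$. Hence

$$\dim Y_I\le(2n-r_I)+(N-2n+|I|)<N.$$

Every component of $Y$ has dimension at least $N$, since $Y$ is cut out by $2n$ equations in a smooth variety of dimension $2n+N$. So $Y$ is the closure of $Y_\emptyset$. ∎

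**Lemma 4.** *Let $M\subset\mathbb C^m$ be a closed algebraic set of dimension 1 containing an irreducible curve other than a line. For all $c$ in some nonempty Euclidean open subset of $\mathbb C^m$, the map $\ell_c:M\to\mathbb C$, $p\mapsto\langle c,p\rangle=\sum c_ip_i$, has a value around which its monodromy is a transposition.*

*Proof.* Call a point of $M$ *special* for $c$ if it is singular, isolated, or critical for $\ell_c$. For generic $c$ the map $\ell_c$ is proper, since the linear form vanishes on none of the finitely many asymptotic directions of $M$. The special points are then finite in number and depend algebraically on $c$. So near a generic $c$ they are given by pairwise distinct holomorphic functions $p_1(c),\dots,p_r(c)$.

Put $v_j(c)=\langle c,p_j(c)\rangle$. Each $p_j$ is constant or critical, so $\langle c,dp_j\rangle=0$. Therefore

$$\operatorname{grad}v_j=p_j .$$

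The functions $v_j$ have different gradients. Hence, for generic $c$, different special points have different values.

Now parametrize a smooth piece of $M$ on the given curve by $\gamma(s)$. As the curve is not a line, $\gamma'(s_0)$ and $\gamma''(s_0)$ are independent for some $s_0$. Choose $c_0$ with

$$\langle c_0,\gamma'(s_0)\rangle=0\ne\langle c_0,\gamma''(s_0)\rangle .$$

This gives a nondegenerate critical point, which persists for $c$ near $c_0$. For generic such $c$, it is the only special point in its fibre. Over a small disc around its value, the proper map $\ell_c$ thus consists of one copy of $s\mapsto s^2$ and unramified sheets. ∎

*Proof of Theorem 2.*

**Step 1: $G$ is doubly transitive.** The part $Y_U$ of $Y$ above $U$ is a nonempty Zariski open subset. By Lemma 3 it is connected, and dense in $Y$ in the Euclidean topology. It is a covering of $U$ whose fibres are the ordered pairs of distinct roots. So $G$ is transitive on these pairs.

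**Step 2: a curve that is not a line.** Write $f=(f_1,g)$ with $g=(f_2,\dots,f_n)$, and put

$$C_g=\{x\in T:g(x)=0\},\qquad \varphi(x)=(x^a)_{a\in A_1\setminus\{0\}} .$$

Thus $f_1$ is an arbitrary affine function of $\varphi$. Shrink $U$ so that the following hold for all $f\in U$.

* The map $\varphi$ separates the roots of $f$. This is possible because the part of $Y$ where $\varphi(x)=\varphi(y)$ has dimension less than $N$. For equal supports that part is empty.
* $C_g$ is a curve. This is possible because the pairs $(x,g)$ with $g(x)=0$ form a vector bundle over $T$, of dimension one more than the space of all $g$.

Take $(f_1^0,g^0)\in U$ and one of its roots. The root is simple. By the implicit function theorem, it has a neighbourhood $\Omega$ such that $C_g\cap\Omega$ is a holomorphic disc for every $g$ near $g^0$.

The triples $(x,y,(f_1,g))\in Y$ with $x,y\in\Omega$ and $g$ near $g^0$ form a Euclidean open subset of $Y$. This subset is nonempty: take $f_1=0$ and any two points of such a disc. So it meets the dense set $Y_U$. In other words, **some system $(f_1,g)\in U$ has two roots $x\neq y$ on one disc in $C_g$.**

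Fix this system. The image of the disc under $\varphi$ does not lie in a line. Otherwise $f_1$, an affine function of $\varphi$ vanishing at the distinct points $\varphi(x)$ and $\varphi(y)$, would vanish on the whole disc. The system would then have infinitely many roots. Hence Lemma 4 applies to $M=\overline{\varphi(C_g)}$.

**Step 3: a transposition.** Choose $c$ as in Lemma 4 such that the line of systems

$$(\langle c,\varphi\rangle-t,\ g),\qquad t\in\mathbb C,$$

meets $U$. The latter is a nonempty Zariski open condition on $c$. For all but finitely many $t$, this system lies in $U$ and $\ell_c^{-1}(t)$ avoids the finite set $M\setminus\varphi(C_g)$. Then $\varphi$ maps the roots bijectively onto $\ell_c^{-1}(t)$.

So $G$ contains a transposition. By Step 1 it contains every transposition, and $G=\operatorname{Sym}(d)$. ∎

## 3. Proof of Theorem 1(a)

Consider any admissible supports. In the case of Theorem 1, $d=\operatorname{Vol}A$ by Kouchnirenko's theorem.

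Let $d\ge5$. The group $G=\operatorname{Sym}(d)$ is not solvable, and it embeds in the product of the monodromy groups of the $n$ coordinates of a root. So some coordinate has unsolvable monodromy and is not expressible by generalized quadratures.

Let $d\le4$. For each $j$, the coefficients of $\prod_{f(x)=0}(z-x_j)$ are single-valued algebraic functions of $f$, hence rational. The classical formulas in degree at most 4 then express $x_j$ by radicals. ∎

**Remark (formulas near degenerate systems).** The definition in [EG] asks for a formula on a Zariski neighbourhood of each system $f^0$ with finitely many roots. This needs a proviso even for linear systems: $f_1=f_2=1$ has no roots, while $f_1=f_2=1+\varepsilon x_1$ has infinitely many. A finite-valued formula continuous at $f^0$ can exist only if the roots of generic systems tending to $f^0$ have finitely many limit points in $(\mathbb P^1)^n$.

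Whenever that holds and $d\le4$, our argument gives the local formula. Choose $\alpha\in\mathbb C$ that is not a coordinate of a limit point. The coefficients of $\prod\bigl(z-(x_j-\alpha)^{-1}\bigr)$ are rational and bounded near $f^0$, so they are regular on a Zariski neighbourhood. Lagrange resolvents solve a monic equation of degree at most 4, dividing only by constants. Then $x_j=\alpha+1/z$, with extraneous and infinite values allowed as in the examples of [EG]. This covers all roots of all systems in the neighbourhood, because pairs with $f\in U$ are dense in the vector bundle $\{(x,f):f(x)=0\}$.

**Remark (one coefficient suffices).** Shrink $U$ so that forgetting the constant term of $f_1$ makes it a fibre bundle with punctured lines as fibres. The monodromy group along a fibre is normal in $G$, and Step 3 puts a transposition in it. So it equals $\operatorname{Sym}(d)$. After translating and renumbering the supports, this applies to any single coefficient. This gives Theorem 3 of [EG] without its "lucky point" hypothesis. Symmetric monodromy for a single coefficient was obtained in [BBBY], using [E].

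## 4. The list, and the proof of Theorem 1(b)

Put

$$Q=\{0,1\}^2,\qquad E=\{0,1,2\},\qquad E'=\{-1,0,1\},\qquad D=S_3\cup\{(1,1,0)\}.$$

The *sum* and the *join* of two sets are

$$B\oplus B'=(B\times0)\cup(0\times B'),\qquad B\star B'=(B\times0\times0)\cup(0\times B'\times1).$$

For integers $h_i\ge0$, the *Lawrence prism* (in the terminology of [BN]) is

$$\Pi(h_1,\dots,h_n)=\{(e_i,t):1\le i\le n,\ 0\le t\le h_i\},$$

taken in the affine lattice $\{(y,t)\in\mathbb Z^n\times\mathbb Z:\sum y_i=1\}$. Its volume is $\sum h_i$. Appending a zero height takes the cone.

### The list

We group the sets by $k=|A|-n-1$.

**$k=0$.** The set $S_1$.

**$k=1$.** The twelve sets $S_n\cup\{w\}$ below. The partitions $p$ and $q$ give the coefficients on the two sides of the set's affine relation.

| $p$ | $q$ | $w$ |
|---|---|---|
| 11 | 2 | $2$ |
| 11 | 11 | $(1,1)$ |
| 111 | 3 | $(-1,-1)$ |
| 111 | 21 | $(1,1,-2)$ |
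| 111 | 111 | $(-1,-1,1,1)$ |
| 211 | 31 | $(1,1,-3)$ |
| 211 | 211 | $(-2,-1,1,1)$ |
| 1111 | 4 | $(-1,-1,-1)$ |
| 1111 | 31 | $(-1,-1,-1,1)$ |
| 1111 | 22 | $(-1,-1,-1,2)$ |
| 1111 | 211 | $(-2,-1,1,1,1)$ |
| 1111 | 1111 | $(-1,-1,-1,1,1,1)$ |

**$k=2$.** Fourteen sets:

* the prisms $\Pi(3)$, $\Pi(2,1)$, $\Pi(1,1,1)$;
* the joins $E\star E$, $E\star Q$, $Q\star Q$;
* the sums $Q\oplus Q$, $Q\oplus E$, $Q\oplus E'$, $E\oplus E'$, $E'\oplus E'$;
* $D\cup\{(1,1,1)\}$, $D\cup\{(1,1,-1)\}$ and $Q\cup\{(2,2)\}$.

The three prisms have volume 3, and the other eleven sets have volume 4. Indeed, these joins and sums multiply volumes, the two extensions of $D$ are bipyramids over a unit parallelogram, and the last set consists of four unit triangles around $(1,1)$.

**$k=3$.** The prisms $\Pi(4)$, $\Pi(3,1)$, $\Pi(2,2)$, $\Pi(2,1,1)$, $\Pi(1,1,1,1)$, and the six-point triangle $2S_2=S_2+S_2$.

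### Reductions

Call a set *full* if it contains every lattice point of its convex hull. Enlarging $A$, we may assume it is full. We show that it then equals a listed set or an iterated cone over one.

A *relation* is an element of the kernel of the surjection $\mathbb Z^A\to\mathbb Z^{n+1}$, $a\mapsto(a,1)$. This kernel has rank $k$, and consists of all integer vectors in the span of any $k$ independent relations. The set $A$ is recovered as the image of the basis in the quotient. Hence:

> $(*)$ A spanning set is determined by any $k$ independent relations.

A point occurring in no relation splits off a direct summand of the quotient. Then $A$ is the cone over the remaining points, which form a full spanning set of the same volume. If $k=0$, this gives $A=S_n$, an iterated cone over $S_1$. Otherwise we may assume that every point occurs in a relation.

Let $P=\operatorname{conv}A$. The Ehrhart–Stanley formula with $m=1$ gives $h_1^*=k$. Thus

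$$1+k+h_2^*\le\operatorname{Vol}A. \tag{1}$$

In particular $k\le3$.

### One relation

Write the relation as $\sum p_ia_i=\sum q_jb_j$, with positive coefficients of greatest common divisor 1. The simplices $\operatorname{conv}(A\setminus\{a_i\})$ triangulate $P$: given a convex combination, subtract a multiple of the relation until the coefficient of some $a_i$ first vanishes. Since $A$ is spanning, Cramer's rule shows that these simplices have volumes $p_i$. So $p$ and $q$ are partitions of $\operatorname{Vol}A\in\{2,3,4\}$.

The pairs of such partitions with greatest common divisor 1 are the twelve in the table and

$$(21;3),\ (21;21),\ (31;4),\ (211;4),\ (31;31),\ (31;22),\ (211;22).$$

In each of these seven, a prime divides all but two coefficients. Reducing the relation modulo that prime shows that the two corresponding points are congruent. By fullness, a third point of $A$ lies between them. Three collinear points carry a relation, so they make up all of $A$, and fullness gives $A=E$. But $E$ has type $(11;2)$, a contradiction. By $(*)$, $A$ is in the table.

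### Two relations

If four points of $A$ are collinear, they carry all the relations, so $A=\Pi(3)$. Assume that no four are collinear.

The $n+3$ points of $A$ form $\binom{n+4}2$ unordered pairs, with repetition allowed. The sums of these pairs lie in $2P$, and

$$|2P\cap\mathbb Z^n|=\binom{n+2}2+2(n+1)+h_2^*=\binom{n+4}2-3+h_2^* .$$

By (1), $h_2^*\le1$. So there are at least two different coincidences $a+b=a'+b'$. Each is supported on a nondegenerate parallelogram or on a *triple*, meaning two ends and their midpoint. Such a figure carries only one relation up to scale. So the two figures differ, their relations are independent, and their union is $A$.

We may assume that they share at most two points. If they share three, both are parallelograms. Their other vertices are then $a+b-c$ and $a-b+c$, for a suitable labelling $a,b,c$ of the shared points. These two vertices have midpoint $a$, and we replace the second parallelogram by this triple.

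By $(*)$, $A$ is determined by how the figures overlap. The table lists every overlap, with a spanning set realizing it. A *corner*, *side* or *diagonal* belongs to a parallelogram. An *end*, *midpoint*, *half* (an end and the midpoint) or *both ends* belongs to a triple. Two triples cannot share two points, since that would give four collinear points.

| Shared points | Overlap | $A$ |
|---|---|---|
| 0 | two triples | $E\star E$ |
| 0 | triple, parallelogram | $E\star Q$ |
| 0 | two parallelograms | $Q\star Q$ |
| 1 | corner, corner | $Q\oplus Q$ |
| 1 | corner, end | $Q\oplus E$ |
| 1 | corner, midpoint | $Q\oplus E'$ |
| 1 | end, midpoint | $E\oplus E'$ |
| 1 | midpoint, midpoint | $E'\oplus E'$ |
| 1 | end, end | $E\oplus E$ (not full) |
| 2 | side, side | $\Pi(1,1,1)$ |
| 2 | side, diagonal | $D\cup\{(1,1,1)\}$ |
| 2 | diagonal, diagonal | $D\cup\{(1,1,-1)\}$ |
| 2 | side, half | $\Pi(2,1)$ |
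| 2 | diagonal, half | $Q\cup\{(2,2)\}$ |
| 2 | diagonal, both ends | $E'\oplus E'$ |
| 2 | side, both ends | $(E\times S_1)\setminus\{(1,1)\}$ (not full) |

The two sets marked "not full" both miss $(1,1)$. All the others are on the list.

### Three relations

Here $\operatorname{Vol}A=4$ by (1). Remove a vertex $w$ of $P$. Since $w$ occurs in a relation, the remaining set $A'$ is still $n$-dimensional. It is full, has $k=2$, and has volume at most 3. By (1), applied in the affine lattice generated by $A'$, its volume in that lattice is at least 3. So that lattice has index 1, and $\operatorname{Vol}A'=3$.

By the previous case, $A'=\Pi(h_1,\dots,h_n)$ with $h_i\ge0$ and $\sum h_i=3$. The facets of its convex hull are given by the following inequalities:

* $t\ge0$ and $t\le\sum h_iy_i$, with facets of volume 1;
* $y_i\ge0$ for $h_i<3$, with a facet of volume $3-h_i$.

Adding $w=(y,t)$ adds a pyramid over each facet whose inequality $w$ violates. The total added volume is 1. So $w$ violates exactly one inequality, by exactly 1, and that facet has volume 1. Up to renumbering and the symmetry $t\mapsto\sum h_iy_i-t$, there are two cases.

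1. **$t=-1$.** Then all $y_i\ge0$. (If $h_i=3$, this follows from $-1\le3y_i$.) So $y=e_j$ for some $j$, and $A$ is the prism with $h_j$ increased by 1.
2. **$h=(2,1,0,\dots,0)$ and $y_1=-1$.** Then $0\le t\le y_2-2$, while $y_2,\dots,y_n$ are nonnegative with sum 2. So $y=(-1,2,0,\dots,0)$ and $t=0$. Thus $A$ is $2S_2$ or an iterated cone over it.

This proves Theorem 1(b). ∎

### Comparison with the published list

Our 24 entries with $n\ne2$ are exactly those of [EG]. The less obvious identifications are

$$Q\oplus E=D\cup\{(0,0,2)\},\qquad Q\oplus E'=D\cup\{(0,0,-1)\},$$

$$\Pi(1,1,1)=S_2\times S_1,\qquad \Pi(2,1,1)=(S_2\times S_1)\cup\{(0,0,2)\},\qquad \Pi(1,1,1,1)=S_3\times S_1.$$

The planar entries of [EG] appear only in a figure, which I have not consulted. Our nine planar entries are three triangles and the six quadrilaterals that [HT] tabulates from [EG]. The total stated in [EG] is 34; the proof above shows that our 33 sets suffice.
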